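# On Rădulescu's theorem for the Γ-equivariant Berezin quantization: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\Gamma$ be a lattice in $PSL(2,\mathbb R)$ and let $r=1/h>1$. Berezin's product $*_h$ turns a space of $\Gamma$-invariant functions on the hyperbolic plane into an algebra. Rădulescu proved in [Ra] that this space is dense in $L^2(\mathbb H/\Gamma)$ and that integration over $\mathbb H/\Gamma$ is a trace on it. When a certain 2-cocycle is trivial, he identified the resulting von Neumann algebra with the II$_1$ factor $\mathcal L(\Gamma)_t$, where $t=\frac{r-1}{\pi}\operatorname{covol}\Gamma$. We give a short proof of all these assertions and of their counterparts in infinite covolume.

In [Ra] each assertion needs its own method. The number $t$ comes from the orthogonality relations for projective discrete series, following [AS] and [GHJ]. The trace property comes from a double integral of two-variable symbols, an approach that Yang [Ya] extends to bounded symmetric domains. The density rests on the injectivity of the Berezin transform on $L^2(\mathbb H/\Gamma)$, which is taken from Patterson's spectral theory [Pa].

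The simplest treatment known to us, and the closest to ours, is that of Jones [Jo, §§3–4]. He avoids the discrete series, and finds $t$ by normalizing the monomials with beta integrals and summing a binomial series. For factoriality he quotes the theorem that lattices have infinite conjugacy classes. His computation gives the dimension of the Bergman space, but not the trace formula for symbols or their density.

Our proof replaces these separate methods by Parseval's identity, in the form
$$\text{symbol of }TT^*=\sum_n|Te_n|^2 .$$
One choice of $T$ gives the trace, its faithfulness, normality and semifiniteness, and the value of $t$, all at once. A second choice shows that certain Poincaré series are symbols, and density then follows from the Weierstrass approximation theorem. The type of the algebra is decided by a multiplication operator. We use no spectral theory, orthogonality relations, special functions or formula for the Bergman kernel. The only integral evaluated is $\int_{\mathbb D}(1-|z|^2)^{r-2}dx\,dy=\pi/(r-1)$.

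Several ingredients are borrowed. Cutting $L^2$ along a fundamental domain and reading the trace there is Atiyah's method [At], used in [GHJ], [Ra] and [Jo]. For the identity operator, our Proposition 2.2 is Jones's computation with the basis and the series removed. Twisted group algebras appear in this setting in [Jo] and [En]. The series $\sum_\gamma|\xi(\gamma z)|^2$ and the associated frame operators are familiar from [Jo] and [RV], and [Ya] uses holomorphic Poincaré series to separate points. Our use of polynomials is dual to the classical moment proof that the Berezin transform is injective [HKZ, Ch. 2]. Automorphic multipliers occur as intertwiners in [GHJ]. Our contribution is the reduction to one identity, with the resulting proofs of density and of the type (Proposition 2.3 and Lemma 2.4), which we have not seen elsewhere.

## 0. Definitions and plan of the proof

Let $\Gamma$ be a countable group and $\omega$ a normalized 2-cocycle with values in $\mathbb T$. On $\ell^2(\Gamma)$ put
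$$L_\alpha\delta_\beta=R_\beta\delta_\alpha=\omega(\alpha,\beta)\,\delta_{\alpha\beta}.$$
The operators $L_\alpha$ generate the von Neumann algebra $\mathcal L_\omega(\Gamma)$. It is isomorphic to the group algebra $\mathcal L(\Gamma)$, with the same trace, when $\omega$ is a coboundary. We use the following textbook facts ([Di], and [Kl] for the twisted case).

**(A)** For a separable Hilbert space $K$, the commutant of the operators $R_\gamma\otimes1$ is $N=\mathcal L_\omega(\Gamma)\,\overline\otimes\,B(K)$. If $(u_j)$ is an orthonormal basis of $K$, then
$$\operatorname{Tr}X=\sum_j\langle X(\delta_e\otimes u_j),\delta_e\otimes u_j\rangle\qquad(X\ge0)$$
is a faithful normal semifinite trace on $N$, and hence on each corner $pNp$.

**(B)** Suppose that $\Gamma$ is ICC, that is, every conjugacy class other than $\{e\}$ is infinite. Then $\mathcal L_\omega(\Gamma)$ is a factor, of type II$_1$ if $\Gamma\neq\{e\}$. Projections of $N$ with equal traces are equivalent, and a projection is finite exactly when its trace is finite. For $\Gamma\ne\{e\}$ and $0<t=\operatorname{Tr}p<\infty$, the II$_1$ factor $pNp$ is by definition $\mathcal L_\omega(\Gamma)_t$.

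We pass to the unit disk $\mathbb D$ by the Cayley transform and write $G\cong PSL(2,\mathbb R)$ for its Möbius group. For a discrete subgroup $\Gamma$ with fundamental domain $F$, put
$$d\mu=\frac{r-1}{\pi}\,\frac{dx\,dy}{(1-|z|^2)^2},\qquad \operatorname{covol}\Gamma=\int_F\frac{dx\,dy}{(1-|z|^2)^2}.$$
This normalization corresponds to the formal dimension $(r-1)/\pi$ used in [Ra]. The covolume is a quarter of the area in curvature $-1$. All $L^2$ spaces are taken with respect to the $G$-invariant measure $\mu$.

Berezin [Be] assigns to each bounded operator $A$ on a weighted Bergman space $H_r$ a function $\hat A$ on $\mathbb D$, its symbol, and sets $\hat A*_h\hat B=\widehat{AB}$. The group $G$ acts projectively on $H_r$, with a cocycle $\omega$. These definitions are recalled in Section 1.

**Theorem.** *Let $\Gamma\subset G$ be a lattice and let $r=1/h>1$. The space $\mathcal V_r$ of $\Gamma$-invariant symbols is dense in $L^2(F)$, and it is closed under complex conjugation and under $*_h$. The functional $\tau(f)=\int_Ff\,d\mu$ is a trace on $\mathcal V_r$. In the GNS representation of $\tau$, the weak closure of $\mathcal V_r$ is a II$_1$ factor isomorphic to*
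$$\mathcal L_\omega(\Gamma)_t,\qquad t=\frac{r-1}{\pi}\operatorname{covol}\Gamma .$$
*This factor is $\mathcal L(\Gamma)_t$ whenever $\omega$ is a coboundary on $\Gamma$, in particular whenever $\Gamma$ is not cocompact.*

The announcement in [Ra, §0] leaves out two conditions that are assumed where the result is proved, in [Ra, Theorem 3.2]. One is $r>1$, without which the Bergman space is zero. The other is the triviality of $\omega$ on $\Gamma$. We prove the theorem for every $\omega$, keeping the twist in the conclusion, and discuss its removal in Section 3.

Section 1 sets up the symbols and the Parseval identity. Section 2 applies the identity twice and then determines the type. Section 3 concerns the cocycle.

## 1. Berezin quantization of the unit disk

This section recalls Berezin's construction, with proofs. We absorb the weight into the functions, so that only one measure is needed. Put $\rho(z)=(1-|z|^2)^{r/2}$ and
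$$H_r=\{\rho f\in L^2(\mathbb D): f\text{ holomorphic}\}.$$
The constant in $\mu$ is chosen so that $\|\rho\|=1$.

For $g\in G$ choose a continuous branch of $\arg g'$, equal to $0$ for $g=e$, and define a unitary on $L^2(\mathbb D)$ by
$$U_gu=e^{i(r/2)\arg g'}\;u\circ g .$$
The chain rule gives $U_\beta U_\alpha=\omega(\alpha,\beta)U_{\alpha\beta}$ with constants $\omega(\alpha,\beta)\in\mathbb T$, and $\omega$ is a cocycle by associativity. Since $\rho\circ g=|g'|^{r/2}\rho$, we have $U_g(\rho f)=\rho\,(g')^{r/2}f\circ g$. Hence $U_gH_r=H_r$. The projective representation called $\pi_r$ in [Ra] is $g\mapsto U_g^*|_{H_r}$.

Let $B=\{|z|<s\}$ with $0<s\le1$, and let $\rho f\in H_r$ with $f=\sum a_nz^n$. Integration over circles gives
$$\langle\rho f,\chi_B\,\rho z^n\rangle=a_n\,\|\chi_B\,\rho z^n\|^2. \tag{1.1}$$

**Lemma 1.1.** *For each $z\in\mathbb D$ there is a unit vector $k_z\in H_r$ such that $\xi(z)=\langle\xi,k_z\rangle$ for all $\xi\in H_r$. Moreover $U_g^*k_z\in\mathbb T\,k_{gz}$.*

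*Proof.* By (1.1) with $n=0$ and $s=1$, we may take $k_0=\rho$. If $k_z$ exists, then $\langle\xi,U_g^*k_z\rangle=(U_g\xi)(z)$ equals $\xi(gz)$ times a unimodular number independent of $\xi$. Both claims follow, since $G$ is transitive. ∎

In particular $|\xi(z)|\le\|\xi\|$, so $H_r$ is closed in $L^2(\mathbb D)$. The orthogonal projection $P$ onto $H_r$ commutes with every $U_g$. The *symbol* of $A\in B(H_r)$ is the bounded function
$$\hat A(z)=\langle Ak_z,k_z\rangle .$$

**Lemma 1.2.** *(a) The map $A\mapsto\hat A$ is injective. The symbol of $A^*$ is $\overline{\hat A}$, and the symbol of $U_gAU_g^*$ is $\hat A\circ g$.*

*(b) If $T$ is a bounded operator into $H_r$ from a Hilbert space with orthonormal basis $(e_n)$, then*
$$\widehat{TT^*}(z)=\sum_n|(Te_n)(z)|^2. \tag{1.2}$$

*Proof.* (a) The function $\langle Ak_w,k_z\rangle/(\rho(z)\rho(w))$ is holomorphic in $z$ and antiholomorphic in $w$, so it is determined by its values for $z=w$. It determines $A$, because the $k_z$ span a dense subspace. The other claims follow from the definition and Lemma 1.1.

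(b) Both sides equal $\|T^*k_z\|^2$, since $(Te_n)(z)=\langle e_n,T^*k_z\rangle$. ∎

By (a), the product $\hat A*_h\hat B=\widehat{AB}$ is well defined.

**Remark 1.3.** Writing $\langle Bk_w,A^*k_z\rangle$ as an integral gives Berezin's formula for the product:
$$\langle ABk_w,k_z\rangle=\int_{\mathbb D}\langle Ak_v,k_z\rangle\langle Bk_w,k_v\rangle\,d\mu(v).$$
By Tonelli's theorem, the condition $\sup_z(\|Ak_z\|_{L^1}+\|A^*k_z\|_{L^1})<\infty$ is preserved by products. This proves the side assertion of [Ra, Theorem 3.2] that the invariant symbols satisfying this condition form an algebra. We do not use it below.

## 2. The quantization of the quotient $\mathbb D/\Gamma$

In this section $\Gamma$ is any discrete subgroup of $G$. Let $\mathcal A_r$ be the von Neumann algebra of operators on $H_r$ that commute with all $U_\gamma$, $\gamma\in\Gamma$. By Lemma 1.2(a), $\hat A$ is $\Gamma$-invariant exactly when $A\in\mathcal A_r$. So $\mathcal V_r$ is closed under conjugation and $*_h$, and the symbol map is a $*$-isomorphism of $\mathcal A_r$ onto $\mathcal V_r$.

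**Theorem 2.1.** *Let $r>1$ and $t=\mu(F)=\frac{r-1}{\pi}\operatorname{covol}\Gamma\in(0,\infty]$.*

*(i) The algebra $\mathcal A_r$ is isomorphic to the corner of $\mathcal L_\omega(\Gamma)\,\overline\otimes\,B(L^2(F))$ defined by a projection of trace $t$.*

*(ii) The map $A\mapsto\int_F\hat A\,d\mu$ is a faithful normal semifinite trace on $\mathcal A_r$.*

*(iii) The space $\mathcal V_r\cap L^2(F)$ is dense in $L^2(F)$.*

*(iv) If $t<\infty$, then $\Gamma$ is ICC and $\mathcal A_r$ is the II$_1$ factor $\mathcal L_\omega(\Gamma)_t$. If $t=\infty$, then $\mathcal A_r$ is infinite.*

These assertions do not depend on the choice of $F$ and are unaffected by conjugating $\Gamma$. We may therefore assume that $0$ has trivial stabilizer and that $F$ is the open Dirichlet domain centred at $0$ [Ka, Ch. 3]. Then $0\in F$, and the translates of $F$ are disjoint and cover $\mathbb D$ up to a null set.

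Put $K=L^2(F)$. Since $U_\gamma K=L^2(\gamma^{-1}F)$, the map $\delta_\gamma\otimes u\mapsto U_\gamma u$ identifies $\ell^2(\Gamma)\otimes K$ with $L^2(\mathbb D)$. It carries $R_\gamma\otimes1$ to $U_\gamma$. By (A), the commutant of the $U_\gamma$ on $L^2(\mathbb D)$ is $N$. Extending operators on $H_r$ by zero on $H_r^\perp$, we obtain
$$P\in N,\qquad\mathcal A_r=PNP. \tag{2.1}$$

**Proposition 2.2.** *For positive $A\in\mathcal A_r$ we have $\operatorname{Tr}A=\int_F\hat A\,d\mu$. In particular $\operatorname{Tr}P=t$.*

*Proof.* Let $(e_n)$ be any orthonormal basis of $H_r$. An operator and its adjoint have the same Hilbert–Schmidt norm, finite or not. So (A), and (1.2) with $T=A^{1/2}$, give
$$\operatorname{Tr}A=\|A^{1/2}\chi_F\|_{HS}^2=\|\chi_FA^{1/2}\|_{HS}^2=\int_F\sum_n|A^{1/2}e_n|^2\,d\mu=\int_F\hat A\,d\mu .$$
The unit $P$ of $\mathcal A_r$ has symbol $1$. ∎

**Proposition 2.3.** *The space $\mathcal V_r\cap L^2(F)$ is dense in $L^2(F)$.*

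*Proof.* For $\varphi\in C(\overline{\mathbb D})$ consider the Poincaré series
$$\Theta\varphi=\sum_{\gamma\in\Gamma}(\rho^2\varphi)\circ\gamma .$$
We first show that $\Theta(|p|^2)\in\mathcal V_r$ for every polynomial $p(z)$.

Choose a disk $B\subset F$ centred at $0$. Comparing (1.1) for $B$ and for $\mathbb D$ shows that $P(\chi_B\rho z^n)$ is a positive multiple of $\rho z^n$. Hence $\rho p=Pu$ for some $u\in K$. The vectors $U_\gamma u$ are orthogonal and have the same norm, so
$$T\delta_\gamma=PU_\gamma u=U_\gamma(\rho p)$$
defines a bounded operator $T:\ell^2(\Gamma)\to H_r$. By (1.2), the symbol of $TT^*$ is $\Theta(|p|^2)$. This function is $\Gamma$-invariant, so it lies in $\mathcal V_r$.

In particular $\Theta1$ is bounded. Since $\int_F\Theta1\,d\mu=\|\rho\|^2=1$, it belongs to $L^2(F)$. The inequality $|\Theta\varphi|\le\|\varphi\|_\infty\Theta1$ now shows that $\Theta:C(\overline{\mathbb D})\to L^2(F)$ is a bounded linear map. Its range is dense, because $\Theta(\psi/\rho^2)=\psi$ on $F$ for every $\psi\in C_c(F)$.

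By polarization, the functions $|p|^2$ span all polynomials in $z$ and $\bar z$. These are dense in $C(\overline{\mathbb D})$, so the symbols $\Theta(|p|^2)$ span a dense subspace of $L^2(F)$. ∎

**Lemma 2.4.** *If $\Gamma$ is not ICC, then it has a cyclic subgroup of finite index, and $\mathcal A_r$ contains a non-unitary isometry.*

*Proof.* Some $\gamma\ne e$ has a centralizer $\Gamma_0$ of finite index in $\Gamma$. In a suitable conformal coordinate $\zeta$, the map $\gamma$ is a rotation of the disk, or a real translation of the upper half plane or of the strip $0<\operatorname{Im}\zeta<\pi$. Its centralizer in $G$ consists of the maps of the same form [Ka, Ch. 2]. Being discrete, $\Gamma_0$ is generated by $\zeta\mapsto e^{2\pi i/n}\zeta$ or by $\zeta\mapsto\zeta+a$ with $a>0$. Accordingly, $\zeta^n$ or $e^{2\pi i\zeta/a}$ defines a bounded, nonconstant, $\Gamma_0$-invariant holomorphic function $f$ on $\mathbb D$.

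The finite product
$$\varphi=\prod_{\Gamma_0\alpha\in\Gamma_0\backslash\Gamma}\bigl(f\circ\alpha-f(0)\bigr)$$
is bounded, holomorphic and $\Gamma$-invariant. It vanishes at $0$, but not identically. Multiplication by $\varphi$ is therefore an injective element of $\mathcal A_r$ whose range is orthogonal to $k_0$. Its polar part is the required isometry. ∎

*Proof of Theorem 2.1.* Parts (i) and (ii) follow from (2.1), Proposition 2.2 and (A). Part (iii) is Proposition 2.3.

If $t<\infty$, then $\mathcal A_r$ has a finite faithful trace, so all its isometries are unitary. By Lemma 2.4, $\Gamma$ is ICC. It is nontrivial because $\mu(\mathbb D)=\infty$, and (B) gives $\mathcal A_r\cong\mathcal L_\omega(\Gamma)_t$. If $t=\infty$, then $\mathcal A_r$ is infinite, by (B) when $\Gamma$ is ICC and by Lemma 2.4 otherwise. ∎

*Proof of the Theorem of Section 0.* Symbols are bounded and $\mu(F)<\infty$, so $\mathcal V_r\subset L^2(F)$, and it is dense by (iii). By (ii), $\tau$ corresponds to a faithful normal finite trace on $\mathcal A_r$. Its GNS representation is therefore faithful and has weakly closed image. This image is isomorphic to $\mathcal L_\omega(\Gamma)_t$ by (iv). The claim about non-cocompact lattices is Lemma 3.1 below. ∎

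**Remark 2.5.** By (B) and Lemma 2.4, any projection of trace $t$ may be used in (i), also when $t=\infty$, unless $\Gamma$ is virtually cyclic. Such an exception is necessary. If $\Gamma$ has order two, then $N=B(K)\oplus B(K)$, and the projections $1\oplus0$ and $1\oplus1$ have infinite trace but non-isomorphic corners.

## 3. The 2-cocycle of the quantization

It remains to say when $\mathcal L_\omega(\Gamma)$ may be replaced by $\mathcal L(\Gamma)$. The following observation is well known (see [Jo]).

**Lemma 3.1.** *The cocycle $\omega$ is a coboundary on $\Gamma$ if $r$ is an even integer, or if $\Gamma$ is a non-cocompact lattice.*

*Proof.* For even $r$, the operator $U_g$ does not depend on the branch, and $\omega=1$.

A lattice has the classical presentation with generators $a_i,b_i,x_j,p_l$ and relations
$$x_j^{m_j}=e,\qquad\prod_i[a_i,b_i]\prod_jx_j\prod_lp_l=e,$$
with one $p_l$ for each cusp. If there is a cusp, the last relation eliminates one $p_l$, so $\Gamma$ is a free product of cyclic groups. A projective representation of such a group lifts to a true one: rescale the unitary of each generator of finite order $m$ so that its $m$-th power, a scalar, becomes $1$. ∎

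For example, $PSL(2,\mathbb Z)$ has covolume $\pi/12$, so $\mathcal A_r\cong\mathcal L(PSL(2,\mathbb Z))_{(r-1)/12}$ for every $r>1$.

**Remark 3.2.** A recent result, not used above, removes the twist in cases that [Ra, Theorem 3.2] does not cover. Let $\Lambda_1$ be the free group on $a,b$ and let $c=[a,b]$. Shlyakhtenko [Sh] proves that $\mathcal L(\Lambda_1)=W^*(v)*W^*(c)$ for some Haar unitary $v$. His application of this to Fuchsian groups also works with a cocycle.

Indeed, suppose that $\mathbb D/\Gamma$ is compact of genus at least $2$. Then $\Gamma=\Lambda_1*_{\langle c\rangle}\Lambda_2$, where $\Lambda_2$ is a free product of cyclic groups. As in Lemma 3.1, $\omega$ is a coboundary on each $\Lambda_i$, and rescaling group elements does not change $W^*(c)$. Hence
$$\mathcal L_\omega(\Gamma)\cong\bigl(W^*(v)*W^*(c)\bigr)*_{W^*(c)}\mathcal L_\omega(\Lambda_2)\cong\mathcal L(\mathbb Z)*\mathcal L(\Lambda_2),$$
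independently of $\omega$. With Lemma 3.1, this gives $\mathcal A_r\cong\mathcal L(\Gamma)_t$ for every torsion-free lattice and every $r>1$. For the remaining cocompact lattices, such as triangle groups, we do not decide whether a nontrivial twist can be dropped, and neither does the proof in [Ra].
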